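\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\PWh}{\mathcal{P}_{\IZ}^{\operatorname{Wh}}}

\title[The $L^2$-torsion polytope via sutured decompositions]{The $L^2$-torsion polytope and the Thurston norm via sutured decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedl and L\"uck that the dual Thurston polytope of a $3$-manifold is twice its $L^2$-torsion polytope. One Mayer--Vietoris sequence over Linnell's skew field is applied repeatedly along a sutured hierarchy, which we construct from scratch. The argument uses no finite coverings, no virtual fibering and no geometrization, and graph manifolds need no separate treatment.
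\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

For a compact $3$-manifold $M$ let $H_1(M)_f$ be $H_1(M;\IZ)$ modulo torsion. Formal differences of integral polytopes in $H_1(M;\IR)$, taken up to integral translation, form a group $\PWh(H_1(M)_f)$ under the Minkowski sum. We compare two of its elements. The first is the class of the \emph{dual Thurston polytope}
\[
T(M)^*=\{v\in H_1(M;\IR)\mid \phi(v)\le x_M(\phi)\text{ for all }\phi\in H^1(M;\IR)\},
\]
where $x_M$ is the Thurston seminorm~\cite{Thurston}. The second is the \emph{$L^2$-torsion polytope} $P(\widetilde M)$ of Friedl and L\"uck, whose definition is recalled in Subsection~\ref{subsec:polytope}.

\begin{definition}[Admissible $3$-manifold]
By an \emph{admissible} $3$-manifold we mean a compact, connected, orientable, irreducible $3$-manifold with infinite fundamental group, all of whose boundary components are tori. It may be closed.
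\end{definition}

Our goal is a new proof of the following result of~\cite[Subsection~3.6]{FL-universal}.

\begin{theorem}[Friedl--L\"uck]\label{the:main}
If $M\not\cong S^1\times D^2$ is an admissible $3$-manifold whose fundamental group satisfies the Atiyah Conjecture, then
\[
[T(M)^*]\,=\,2\cdot P(\widetilde M)\quad\text{in }\PWh(H_1(M)_f).
\]
\end{theorem}

\subsection{Earlier proofs}
The original proof reduces the theorem to the identification of the twisted $L^2$-Euler characteristic with $-x_M$ in~\cite{FL-Euler}. That identification rests on the Virtual Fibering Theorem, hence on geometrization and on the work of Agol, Wise and Przytycki--Wise~\cite{Agol08,Agol13,PW,Wise}, together with Gabai's theory of sutured manifolds~\cite{Gabai}. Graph manifolds are handled by a separate computation. Herrmann~\cite{Herrmann} found a second route by proving that taut sutured manifolds are $L^2$-acyclic, again using virtual fibering. The recent algebraic approach to splitting complexity by Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta~\cite{JKS} passes through virtually free-by-cyclic groups.

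\subsection{The argument and its sources}
Cut a manifold along a surface. Over Linnell's skew field, the maps in the Mayer--Vietoris sequence have the form $A-t^{-1}B$, and such a matrix is invertible as soon as $A$ is. Hence acyclicity passes from the cut manifold back to the original one (Proposition~\ref{pro:cutting}). By induction every taut sutured manifold is acyclic (Theorem~\ref{the:taut}). For a norm-minimizing surface in $M$ this makes both $A$ and $B$ invertible, and the same sequence then computes the width of $P(\widetilde M)$.

The closest earlier arguments are the following. Herrmann~\cite[Section~3]{Herrmann} uses this Mayer--Vietoris sequence over the commutative field $\mathbb C(t)$, for a single decomposition ending in a product. He needs virtual fibering to find such a decomposition. Duan~\cite{Duan} shows that a taut decomposition replaces the universal $L^2$-torsion by its leading term, taking Herrmann's acyclicity theorem as input. Our observation is that over Linnell's skew field the step can be iterated and so \emph{proves} acyclicity. Juh\'asz~\cite{Juhasz} uses the same pattern of induction in sutured Floer homology.

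We do not quote the existence of sutured hierarchies. Section~\ref{sec:taut} proves a streamlined version that suffices here. Its basic ideas, namely adding many copies of the sutures and measuring progress by closed surfaces and by discs, are due to Gabai~\cite{Gabai} and Scharlemann~\cite{Scharlemann}.

\subsection{Prerequisites}
From topology we use the Loop and Sphere Theorems with their standard consequences, and Kneser--Haken finiteness~\cite{Hempel,Jaco}. From algebra we use the formal properties of Reidemeister torsion~\cite{Milnor62,Milnor66}. The remaining inputs are already needed to state Theorem~\ref{the:main}. They are Proposition~\ref{pro:Linnell}, and Thurston's theorem that $x_M$ is a seminorm and $T(M)^*$ an integral polytope.

The definition of $P(\widetilde M)$ presupposes that $M$ is $L^2$-acyclic. For $b_1(M)>0$ this also comes out of our proof. For $b_1(M)=0$ the group $\PWh(H_1(M)_f)$ is trivial and there is nothing to show.

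Throughout, $M$ is as in Theorem~\ref{the:main} and $G=\pi_1(M)$. Since $M$ is aspherical, $G$ is torsion-free. Since $M$ is not a solid torus, $\partial M$ is incompressible. We work in the PL category.

\tableofcontents

\section{Torsion over Linnell's skew field}

\subsection{Review of the skew field and its degree functions}
For a subgroup $\Gamma\subseteq G$ let $\cald(\Gamma)$ be the division closure of $\IZ\Gamma$ in the algebra of operators affiliated to the group von Neumann algebra. The Atiyah Conjecture enters only through the following facts, see~\cite{Linnell} and~\cite[Chapter~10, in particular Lemmas~10.39 and~10.69]{Lueck}.

\begin{proposition}[Linnell's skew field]\label{pro:Linnell}\
\begin{enumerate}
\item $\cald(G)$ is a skew field with an involution $a\mapsto\overline a$ extending $g\mapsto g^{-1}$. Each $\cald(\Gamma)$ is a skew subfield preserved by the involution.
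\item If $K\subseteq\Gamma$ is normal and $\Gamma/K$ is finitely generated free abelian, then $\cald(K)$ and $\Gamma$ generate a crossed product $\cald(K)*\Gamma/K$, whose Ore field of fractions is $\cald(\Gamma)$.
\end{enumerate}
\end{proposition}

Let $\psi\colon\Gamma\to\IZ$ be an epimorphism with kernel $K$, and let $\psi(t)=1$. The crossed product then consists of the twisted Laurent polynomials $\sum_j a_jt^j$ with $a_j\in\cald(K)$. The top degree $\max\{j\mid a_j\ne0\}$ extends to a homomorphism
\[
\deg_\psi\colon\cald(\Gamma)^\times\to\IZ
\]
which vanishes on $\cald(K)^\times$ and equals $\psi$ on $\Gamma$. With $\deg_\psi0=-\infty$ we have
\[
\deg_\psi(a+b)\le\max\{\deg_\psi a,\deg_\psi b\},\qquad \deg_\psi\overline a=\deg_{-\psi}a.
\]
We write $\det$ for the Dieudonn\'e determinant. It takes values in the abelianized group of units, on which $\deg_\psi$ is defined.

\begin{lemma}\label{lem:pencil}
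Let $A$ and $B$ be $(n,n)$-matrices over $\cald(K)$, with $A$ invertible. Then $A-t^{-1}B$ is invertible over $\cald(\Gamma)$ and $\deg_\psi\det(A-t^{-1}B)=0$. If $B$ is also invertible, then $\deg_{-\psi}\det(A-t^{-1}B)=n$.
\end{lemma}

\begin{proof}
Multiplying by $A^{-1}$ gives a matrix $I+(x_{ij})$ in which all $x_{ij}$ have negative degree. The pivot $1+x_{11}$ has degree zero. Clearing the first column changes the other entries by the elements $x_{i1}(1+x_{11})^{-1}x_{1j}$, which have negative degree. By induction, row operations lead to a triangular matrix whose diagonal entries have degree zero. This proves the first claim. For the second, write $A-t^{-1}B=-t^{-1}(B-tA)$ and apply the first claim to $-\psi$.
\end{proof}

\subsection{Acyclicity and torsion}\label{subsec:torsion}
Call a compact polyhedral pair $(X,Y)$ in $M$ \emph{acyclic} if the cellular chain complex of its preimage in $\widetilde M$ becomes exact under $\cald(G)\otimes_{\IZ G}-$. Suppose that $X$ lies in a connected $\pi_1$-injective submanifold $N$. Then one may equally well use the preimage in $\widetilde N$ and $\cald(\pi_1(N))$, because extensions of skew fields are faithfully flat.

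A finite based chain complex $C$ over a skew field, with chosen bases for its homology, has a Reidemeister torsion $\tau(C)$. It is an element of the abelianized group of units, defined up to sign. Our convention is that an isomorphism $f$ from degree $1$ to degree $0$ has torsion $\det f$. For a short exact sequence $0\to C\to C'\to C''\to0$ with compatible bases, \cite[Theorem~3.2]{Milnor66} gives
\begin{equation}\label{eq:multiplicative}
\tau(C')=\pm\,\tau(C)\,\tau(C'')\,\tau(\mathcal H).
\end{equation}
Here $\mathcal H$ is the long exact homology sequence, with $H_q(C'')$, $H_q(C')$ and $H_q(C)$ in degrees $3q$, $3q+1$ and $3q+2$. An acyclic pair has a torsion $\tau(X,Y)$ over $\cald(G)$. It is well-defined up to $\pm G$ and invariant under subdivision.

\begin{example}[Circles and tori]\label{exa:torus}
A circle representing $g\ne1$ in $G$ is acyclic, since $g-1$ is a unit. The chain complex of a torus containing such a circle is an extension of the suspension of the circle's complex by the circle's complex. So the torus is acyclic and has trivial torsion.
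\end{example}

\subsection{The $L^2$-torsion polytope}\label{subsec:polytope}
Let $K_0$ be the kernel of $G\to H_1(M)_f$. For $u\ne0$ in $\cald(K_0)*H_1(M)_f$ let $P(u)\subseteq H_1(M;\IR)$ be the convex hull of its support. The polytope homomorphism on $\cald(G)^\times$ is $\IP(uv^{-1})=[P(u)]-[P(v)]$, and
\[
P(\widetilde M)=-\IP(\tau(M))\in\PWh(H_1(M)_f).
\]
This is the definition of~\cite{FL-universal}. Indeed, the universal $L^2$-torsion is defined there as $[(uc+\gamma)_{\rm odd}]-[u_{\rm odd}]$, where $c$ is the differential and $u=c\gamma+\gamma c$ commutes with $\gamma$ and becomes invertible over $\cald(G)$. Then $\gamma u^{-1}$ is a chain contraction over $\cald(G)$. So the image of this class in $K_1(\cald(G))$ is $[(c+\gamma u^{-1})_{\rm odd}]$, whose determinant is $\tau(M)$.

Write $h_P(\phi)=\max\phi(P)$ for the support function of a polytope $P$. It is additive in $P$. By homogeneity and continuity, its values on the epimorphisms $\phi\colon G\to\IZ$ determine $P$. Sorting the terms of $u$ by their $\phi$-value shows that $\deg_\phi u=h_{P(u)}(\phi)$. Hence
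\begin{equation}\label{eq:support}
\deg_\phi(uv^{-1})=h_{P(u)}(\phi)-h_{P(v)}(\phi).
\end{equation}

\begin{lemma}[Duality]\label{lem:duality}
Suppose that $M$ is acyclic, and let $\tau$ represent $\tau(M)$. Then there is $g\in G$ with $\deg_\phi\tau=\deg_{-\phi}\tau+\phi(g)$ for all epimorphisms $\phi\colon G\to\IZ$.
\end{lemma}

\begin{proof}
Triangulate $M$. The based $\IZ G$-chain complex of $(\widetilde M,\partial\widetilde M)$ for the dual cell structure is the conjugate dual of the simplicial complex of $\widetilde M$, with degree $q$ replaced by $3-q$, see~\cite{Milnor62}. Thus $\tau(M,\partial M)=\overline{\tau(M)}$. By Example~\ref{exa:torus} and~\eqref{eq:multiplicative} we also have $\tau(M,\partial M)=\tau(M)$. So $\tau=\pm g\overline\tau$ modulo commutators for some $g\in G$. Now apply $\deg_\phi$.
\end{proof}

\section{Cutting along a surface}

\subsection{Surfaces}
Let $N$ be a compact oriented $3$-manifold with irreducible components. A \emph{surface} in $N$ is compact, properly embedded and cooriented, and \emph{has no sphere components}. It may be empty or disconnected. It is \emph{incompressible} if all its components are $\pi_1$-injective. For transverse cooriented multicurves $c$ and $c'$ in $\partial N$, we denote by $c+c'$ the result of resolving all crossings compatibly with the coorientations.

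We recall two standard operations from~\cite{Thurston}. Homology classes are taken in $H_2(N,W)$, for any subsurface $W\subseteq\partial N$ whose interior contains the boundary curves involved.

\begin{lemma}\label{lem:surfaces}
Let $S$ and $T$ be surfaces in $N$ with transverse boundaries.
\begin{enumerate}
\item There is an incompressible surface with the same boundary and class as $S$ and with Euler characteristic at least $\chi(S)$.
\item There is a surface with boundary $\partial S+\partial T$, class $[S]+[T]$ and Euler characteristic at least $\chi(S)+\chi(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A compression raises $\chi$ by two. It creates a sphere only if it is applied to a torus. Such a torus is null-homologous, and we delete it instead. The process stops, since $\chi$ is at most the number of boundary circles.

(2) By (1) we may take $S$ and $T$ incompressible. After the usual innermost disc isotopies, they are transverse and no circle of $S\cap T$ bounds a disc in $S$ or in $T$. Oriented cut and paste adds boundaries, classes and Euler characteristics. A closed component of the result consists of pieces of $S$ and $T$ glued along circles. None of these pieces is a disc, so no sphere arises.
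\end{proof}

\subsection{Sutured manifolds}
The following variant of Gabai's notion is convenient for us.

\begin{definition}[Sutured manifold]
A \emph{sutured manifold} $(N,R_-,R_+)$ consists of a compact $3$-dimensional submanifold $N\subseteq M$, whose components are irreducible and $\pi_1$-injective, and a decomposition $\partial N=R_-\cup R_+$ into possibly empty subsurfaces with
\[
R_-\cap R_+=\partial R_-=\partial R_+=:s.
\]
The \emph{suture} $s$ is cooriented towards $R_+$.
\end{definition}

Let $S\subseteq N$ be an incompressible surface with $\partial S$ transverse to $s$. Let $N'$ be the complement of a thin open product neighborhood of $S$. Its boundary contains two copies of $S$. The coorientation points into $N'$ along one of them, $S_-$, and out of $N'$ along the other, $S_+$. The \emph{decomposition along $S$} is the sutured manifold
\[
(N',R'_-,R'_+),\qquad R'_\pm=(R_\pm\cap N')\cup S_\pm .
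\]
Its components are irreducible and $\pi_1$-injective because $S$ is incompressible. Its suture
\begin{equation}\label{eq:suture}
s'=(s\cap N')\cup(\partial S_-\cap R_+)\cup(\partial S_+\cap R_-)
\end{equation}
lies in $\partial N$, where it is the curve $\partial S+s$. Cutting $R_\pm$ along an arc of $\partial S$ raises $\chi$ by one, and gluing in $S_\pm$ along that arc lowers it by one. Hence
\begin{equation}\label{eq:chi}
\chi(R'_\pm)=\chi(R_\pm)+\chi(S).
\end{equation}

\subsection{The Mayer--Vietoris sequence}

\begin{proposition}[Cutting formula]\label{pro:cutting}
Let $(N,R_-,R_+)$ be a connected sutured manifold. Decompose it along an incompressible surface $S$ dual to an epimorphism $\psi\colon\pi_1(N)\to\IZ$.
\begin{enumerate}
\item If $(N',R'_-)$ is acyclic, then so is $(N,R_-)$.
\item Let $N=M$ and $R_-=\emptyset$. If both $(N',S_-)$ and $(N',S_+)$ are acyclic, then every representative $\tau$ of $\tau(M)$ satisfies
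\[
\deg_\psi\tau+\deg_{-\psi}\tau=\chi(S).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Gamma=\pi_1(N)$ and $K=\ker\psi$, and choose $t$ with $\psi(t)=1$. The infinite cyclic covering of $N$ is a chain of copies of $N'$. Fix one copy. Let $C'$ and $C$ be the cellular $\IZ K$-chain complexes of the preimages in $\widetilde N$ of its pairs $(N',R_-\cap N')$ and $(S_-,R_-\cap S_-)$. The element $t$ carries the preimage of $S_-$ onto that of $S_+$. We obtain an exact sequence of free $\IZ\Gamma$-chain complexes
\begin{equation}\label{eq:MV}
0\to\IZ\Gamma\otimes_{\IZ K}C\xrightarrow{\ \iota\ }\IZ\Gamma\otimes_{\IZ K}C'\to C_*(\widetilde N,\widetilde R_-)\to0,
\end{equation}
where $\iota(1\otimes\sigma)=1\otimes\sigma-t^{-1}\otimes t\sigma$ and $\widetilde R_-$ is the preimage of $R_-$.

Choose bases for the homology of $C$ and $C'$ over $\cald(K)$. They remain bases over $\cald(\Gamma)$. The map $\sigma\mapsto t\sigma$ is semilinear for conjugation by $t$, which preserves $\cald(K)$. So on the $q$-th homology over $\cald(\Gamma)$ the map $\iota$ has the matrix
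\[
A_q-t^{-1}B_q,
\]
where $A_q$ and $B_q$ are the matrices over $\cald(K)$ induced by the inclusions of $S_-$ and $S_+$ into $N'$, relative to $R_-$.

(1) By excision, $C'/C$ is the chain complex of $(N',R'_-)$. The hypothesis therefore says that every $A_q$ is invertible. By Lemma~\ref{lem:pencil} every $A_q-t^{-1}B_q$ is invertible. The long exact sequence of~\eqref{eq:MV} shows that $(N,R_-)$ is acyclic.

(2) Now $A_q$ and $B_q$ are both invertible, say of size $n_q$, and $\sum_q(-1)^qn_q=\chi(S)$. The cellular bases in~\eqref{eq:MV} are compatible up to a unipotent base change. So~\eqref{eq:multiplicative} yields, for some $g\in G$,
\[
\tau=\pm g\cdot\tau(C')\,\tau(C)^{-1}\prod_q\det(A_q-t^{-1}B_q)^{(-1)^q},
\]
where $\tau(C)$ and $\tau(C')$ are computed over $\cald(K)$. The homomorphism $\deg_\psi+\deg_{-\psi}$ vanishes on $\pm G$ and on $\cald(K)^\times$. By Lemma~\ref{lem:pencil} it takes the value $n_q$ on the $q$-th determinant.
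\end{proof}

\section{Taut sutured manifolds}\label{sec:taut}

\subsection{Tautness}

\begin{definition}[Taut sutured manifold]
A \emph{separator} of $(N,R_-,R_+)$ is a surface $\Sigma$ with $\partial\Sigma=s$ which divides $N$ into two sides $N_-\supseteq R_-$ and $N_+\supseteq R_+$ and is cooriented from $N_-$ to $N_+$. The sides may be empty or disconnected. We call $(N,R_-,R_+)$ \emph{taut} if neither $R_-$ nor $R_+$ has a sphere component and every separator $\Sigma$ satisfies $\chi(\Sigma)\le\chi(R_-)$ and $\chi(\Sigma)\le\chi(R_+)$.
\end{definition}

In the taut case, pushed-in copies of $R_-$ and $R_+$ are separators, so $\chi(R_-)=\chi(R_+)$. Moreover every component is taut, since a separator of one component extends by copies of $R_-$, or of $R_+$, in the others.

This section is devoted to the following version of Herrmann's theorem.

\begin{theorem}[Taut implies acyclic]\label{the:taut}
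If $(N,R_-,R_+)$ is connected and taut and $\partial N\ne\emptyset$, then $(N,R_-)$ is acyclic.
\end{theorem}

Suppose first that $R_-$ or $R_+$ is compressible. The compression must create a sphere, since otherwise it gives a separator with larger Euler characteristic. So $N$ is a solid torus and $R_-$ is $\emptyset$ or $\partial N$. This case is covered by Example~\ref{exa:torus}. \emph{Hence at each stage of the inductions below we may assume that $R_-$ and $R_+$ are incompressible.}

\subsection{Existence of taut decompositions}
Let $S_0\subseteq N$ be a surface whose boundary $c$ is transverse to $s$. Choose a collar $s\times[-1,1]\subseteq\partial N$ of $s=s\times\{0\}$, with $s\times[0,1]\subseteq R_+$, which meets $c$ in fibers. For $k\ge0$ put
\[
c_k=c+s_1+\dots+s_k,\qquad s_i=s\times\{\tfrac{i}{k+1}\}.
\]
Sliding along the fibers carries $c_k+s$ to $c_{k+1}$. For a decomposition along a surface with boundary $c_k$, formula~\eqref{eq:suture} shows:
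\begin{itemize}
\item[$(*)$] A fiber of the collar away from $c$ meets $N'$ in $k+1$ segments, and each segment contains exactly one point of $s'$.
\end{itemize}
Indeed, the first segment crosses $s$, and each of the others begins on $\partial S_-\cap R_+$.

\begin{lemma}\label{lem:decomposition}
Let $(N,R_-,R_+)$ be connected and taut with $R_\pm$ incompressible. Suppose that no component of $c=\partial S_0$ bounds a disc in $\partial N$. Then for some $k\ge0$ there is an incompressible surface $S\sqcup Z$ with boundary $c_k$, dual to the same class in $H^1(N;\IZ)$ as $S_0$, such that $Z$ is closed, $S$ has no closed component, and the decomposition along $S$ is taut.
\end{lemma}

\begin{proof}
Let $W\subseteq\partial N$ be a regular neighborhood of the union of $c$ and the collar. All separators have the same class $r\in H_2(N,W)$. Put $e=\chi(R_\pm)$. Let $\mathcal S_k$ be the set of surfaces $T$ with $\partial T=c_k$ and $[T]=[S_0]+kr$ in $H_2(N,W)$. Note that $S_0\in\mathcal S_0$.

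\smallskip\noindent
\emph{Step 1: The integers $\chi(T)-ke$, for $k\ge0$ and $T\in\mathcal S_k$, are bounded above.}

For $k=0$ the number of components of $c$ is a bound, so let $k\ge1$. Push $S_0$ slightly to its positive side and reverse its coorientation. The boundary of this copy and $c$ cobound a thin strip $L\subseteq W$, which we take to meet the collar in fibers. Adding this copy to $T$ by Lemma~\ref{lem:surfaces}~(2) gives a surface $U$ with
\[
[U]=kr,\qquad \chi(U)\ge\chi(T)+\chi(S_0).
\]
Because $[U]=kr$, intersection numbers with $U$ define a locally constant function $f\colon N\setminus U\to\IZ$ which increases by one across $U$, equals $0$ on $R_-\setminus W$, and equals $k$ on $R_+\setminus W$. Thus $U$ is the disjoint union of the surfaces $U_j$ that separate $\{f<j\}$ from $\{f\ge j\}$.

Let $f_0$ be the function on $\partial N$ which rises from $0$ on $R_-$ to $k$ on $R_+\setminus W$, jumping by one across each $s_i$. Up to the rounding of corners, $f|_{\partial N}=f_0+1_L$, since both sides have the same jumps and agree outside $W$. This leaves three cases.
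\begin{itemize}
\item For $2\le j\le k$, the set $\{f\ge j\}\cap\partial N$ arises from $\{f_0\ge j\}$ by attaching each rectangle of $L\cap\{f_0=j-1\}$ along one side. It is therefore isotopic to $R_+$. So $U_j$ is isotopic to a separator, and $\chi(U_j)\le e$.
\item For $j=1$ and $j=k+1$, this set is isotopic to $R_+\cup L$ and to $R_+\cap L$ respectively. So $\chi(U_1)+\chi(U_{k+1})\le b$, where $b$ is the total number of boundary circles of these two subsurfaces.
\item Every other $U_j$ is closed, and so $\chi(U_j)\le0$.
\end{itemize}
Therefore $\chi(T)+\chi(S_0)\le(k-1)e+b$, and $b$ is independent of $k$ and $T$.

\smallskip\noindent
\emph{Step 2: The choice of $S$.}

Choose $k$ and $T\in\mathcal S_k$ maximizing $\chi(T)-ke$. By Lemma~\ref{lem:surfaces}~(1) we can take $T$ incompressible. Write $T=S\sqcup Z$, where $Z$ is the union of the closed components, and decompose along $S$.

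Let $\Sigma$ be a separator of $N'$. It is homologous to $R'_-$ relative to its boundary. So it is a surface in $N$ with boundary $c_k+s$ and class $[S]+r$. Adding $Z$ to it by Lemma~\ref{lem:surfaces}~(2) gives, after an isotopy, an element of $\mathcal S_{k+1}$. By maximality,
\[
\chi(\Sigma)+\chi(Z)-(k+1)e\,\le\,\chi(S)+\chi(Z)-ke.
\]
By~\eqref{eq:chi} this says that $\chi(\Sigma)\le\chi(R'_\pm)$.

\smallskip\noindent
\emph{Step 3: $R'_\pm$ has no sphere component.}

Such a sphere misses $s'$. It is not contained in $S_\pm$, so it contains a component $Q$ of $\partial N\cap N'$. A component which meets the collar contains one of the segments in $(*)$, so $Q$ misses the collar. Also $\partial Q\ne\emptyset$, since $R_\pm$ has no sphere component. A circle of $\partial Q$ is thus parallel to a component of $c$ lying in $R_-$ or $R_+$. It lies on the sphere, so it is null-homotopic in $N$. By incompressibility it bounds a disc in $\partial N$, contrary to the assumption on $c$.
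\end{proof}

\subsection{Handlebodies}\label{subsec:handlebodies}
A \emph{disc system} for a sutured manifold is a possibly empty family of disjoint properly embedded discs $E_1,\dots,E_m$ which cut $N$ into balls, such that each $\partial E_i$ meets $s$ transversally in $n_i>0$ points. The $n_i$ are even. The \emph{weight} of the system is $\sum_i(n_i-2)$, a sum of non-negative terms.

\begin{proof}[Proof of Theorem~\ref{the:taut} for handlebodies]
As $R_\pm$ is incompressible, every non-separating disc meets $s$. So a disc system exists, and we use induction on its weight $w$. Deleting a disc which has different balls on its two sides does not increase $w$. We may therefore assume that the discs cut $N$ into a single ball $B$. Then $N$ has genus $m$, and $\chi(R_\pm)=\frac12\chi(\partial N)=1-m$.

Suppose that $w=0$. Join the two points of $E_i\cap s$ by an arc in $E_i$. The copies of these arcs in $\partial B$ form, together with $s$, a multicurve with $l$ components. Here $l\ge1$, since $R_\pm$ is not a sphere. Span this multicurve by disjoint discs in $B$ and glue them along the $m$ arcs. The result is a separator with Euler characteristic $l-m$, so tautness forces $l=1$. Thus $R_-$ consists of one disc in $\partial B$ and one band running over each handle of $N$. The inclusion $R_-\to N$ is then a homotopy equivalence, and $(N,R_-)$ is acyclic.

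Now suppose that $w>0$, say $n_1>2$. Choose the collar so that all $\partial E_i$ meet it in fibers, and apply Lemma~\ref{lem:decomposition} with $S_0=E_1$. Since $\pi_1(N)$ is free, $Z$ is empty. So $S$ and $E_1$ are dual to the same epimorphism $\psi$. Isotope $S$ relative to its boundary until it meets $E_2,\dots,E_m$ transversally and only in arcs. We claim that the components of
\[
(E_2\cup\dots\cup E_m)\cap N'
\]
form a disc system for $N'$ of weight $w-(n_1-2)$.

For $i\ge2$, the curve $\partial E_i$ misses $c$ and meets $\partial S=c_k$ in $kn_i$ points. So $E_i\cap N'$ consists of $1+kn_i/2$ discs. By $(*)$ each of them meets $s'$, and together they meet it in $(k+1)n_i$ points. Their contribution to the weight is
\[
(k+1)n_i-2(1+kn_i/2)=n_i-2.
\]

It remains to see that the complementary pieces are balls. Cutting $N$ along $E_2,\dots,E_m$ gives a solid torus $V$, and $\psi$ is injective on $\pi_1(V)$. The pieces in question arise by cutting $V$ along $S\cap V$. This surface is $S$ cut along arcs, so it is incompressible. Hence each piece is irreducible and $\pi_1$-injective in $V$. A piece misses $S$, so $\psi$ vanishes on it, and it is simply connected. Its boundary then consists of spheres, and by irreducibility it is a ball. The claim follows.

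Every component of $N'$ is thus a taut handlebody with a disc system of weight less than $w$. So $(N',R'_-)$ is acyclic by induction, and $(N,R_-)$ is acyclic by Proposition~\ref{pro:cutting}~(1).
\end{proof}

\subsection{The general case}
Kneser--Haken finiteness~\cite[Theorem~III.20]{Jaco} says that in a compact orientable irreducible $3$-manifold $N$ the size of a family of disjoint, pairwise non-parallel, closed connected incompressible surfaces is bounded. Let $\kappa(N)$ be the maximal size. Boundary-parallel surfaces are allowed.

\begin{proof}[Proof of Theorem~\ref{the:taut}]
We use induction on $\kappa(N)$. By Subsection~\ref{subsec:handlebodies} we may assume that $N$ is not a handlebody. Compressing $\partial N$ as far as possible exhibits $N$ as a manifold $N_0$ with $1$-handles attached, where $N_0$ is irreducible, has $\pi_1$-injective boundary components, and is not a union of balls.

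The restriction $H^1(N;\IZ)\to H^1(N_0;\IZ)$ is onto. The restriction $H^1(N_0;\IZ)\to H^1(\partial N_0;\IZ)$ is non-zero, since by Poincar\'e duality its rank is $\frac12b_1(\partial N_0)$. So there is a component $F$ of $\partial N_0$ for which $H^1(N;\IZ)\to H^1(F;\IZ)$ has non-zero image. Push $F$ slightly into $N_0$. It is incompressible in $N$, and in particular $\kappa(N)>0$. Any closed incompressible surface in $N$, connected or not, can be isotoped off the $1$-handles and then off $F$.

Choose $\psi_0\in H^1(N;\IZ)$ whose restriction to $F$ belongs to a basis of this image. Represent $\psi_0$ by a surface $S_0$, and cap off all boundary circles which bound discs in $\partial N$. Lemma~\ref{lem:decomposition} provides $S\sqcup Z$. Let $\psi$ be the class dual to $S$. Since $Z$ can be moved off $F$, we have $\psi|_F=\psi_0|_F$. Hence $\psi|_F\ne0$ and $\psi$ is not a proper multiple, so $\psi$ is an epimorphism.

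Let $N''$ be a component of the decomposition $N'$ along $S$, and take a family of surfaces realizing $\kappa(N'')$. Its members are incompressible in $N$. No two of them are parallel in $N$. Indeed, every component of $S$ meets $\partial N$ and misses the family, so a product region between two members would miss $S$ and lie in $N''$. Now isotope the family off $F$. None of its members is parallel to $F$, because $\psi$ vanishes on them but not on $F$. Adding $F$ to the family shows that $\kappa(N'')<\kappa(N)$.

Each $N''$ is taut and has non-empty boundary. So $(N',R'_-)$ is acyclic by induction, and Proposition~\ref{pro:cutting}~(1) completes the proof.
\end{proof}

\section{The dual Thurston polytope and the $L^2$-torsion polytope}

For an integral class $\phi$, the number $x_M(\phi)$ is the minimum over all surfaces $S$ dual to $\phi$ of $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$, where the $S_i$ are the components of $S$. Since $x_M$ is a seminorm, it is the support function of $T(M)^*$.

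\begin{theorem}[The degree of the torsion and the Thurston seminorm]\label{the:width}
Let $\phi\colon G\to\IZ$ be an epimorphism. Then $M$ is acyclic, and every representative $\tau$ of $\tau(M)$ satisfies
\[
\deg_\phi\tau+\deg_{-\phi}\tau=-x_M(\phi).
\]
\end{theorem}

\begin{proof}
Choose $S$ dual to $\phi$ with $\chi_-(S)=x_M(\phi)$, and cap off the boundary circles which bound discs in $\partial M$. As $\partial M$ is incompressible, no surface with boundary $\partial S$ has a disc component. So $\chi_-=-\chi$ for all such surfaces. Thus $\chi(S)=-x_M(\phi)$, and $S$ maximizes $\chi$ among the surfaces dual to $\phi$ with boundary $\partial S$. By Lemma~\ref{lem:surfaces}~(1) we can take $S$ incompressible.

Decompose $(M,\emptyset,\partial M)$ along $S$ to obtain $(M',R'_-,R'_+)$. Then $R'_-=S_-$, and $R'_+$ is the union of $S_+$ with annuli and tori. Both have Euler characteristic $\chi(S)$, and neither has a sphere component. A separator is a surface in $M$ dual to $\phi$ with boundary $\partial S_-$, so its Euler characteristic is at most $\chi(S)$. Hence the decomposition is taut.

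By Theorem~\ref{the:taut}, applied to each component, $(M',S_-)$ is acyclic. Reversing the coorientation of $S$ shows that $(M',S_+)$ is acyclic as well. Both assertions now follow from Proposition~\ref{pro:cutting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
We may assume that $b_1(M)>0$. Represent $\tau(M)$ by $\tau=uv^{-1}$ as in Subsection~\ref{subsec:polytope}, so that $P(\widetilde M)=[P(v)]-[P(u)]$. By Theorem~\ref{the:width} and Lemma~\ref{lem:duality} there is $g\in G$ with
\[
2\deg_\phi\tau=\phi(g)-x_M(\phi)
\]
for all epimorphisms $\phi\colon G\to\IZ$. By~\eqref{eq:support} this reads
\[
h_{T(M)^*}(\phi)+2h_{P(u)}(\phi)=2h_{P(v)}(\phi)+\phi(g).
\]
These values of the support function determine a polytope. Writing $[g]$ for the class of $g$ in $H_1(M)_f$, we get
\[
T(M)^*+P(u)+P(u)=P(v)+P(v)+\{[g]\}.
\]
In $\PWh(H_1(M)_f)$ this is the equation $[T(M)^*]=2\cdot P(\widetilde M)$.
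\end{proof}

\end{document}
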